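\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Slowly varying convolution semigroups]
{A short proof of the asymptotics and estimates of slowly varying convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formulas and the two-sided estimate of Grzywny, Ryznar and Trojan for the
transition densities of isotropic unimodal L\'evy processes with exponent in a de Haan class. All of them follow from
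one limit, obtained by testing the rescaled density against a smooth function supported in a thin annulus. The same
argument applies to the Green function.
\end{abstract}

\maketitle

\section{Introduction}
Consider a pure-jump L\'evy process $\mathbf X$ in $\RR^d$, $d\ge1$, whose distributions are isotropic and unimodal.
Write $\psi$ for its L\'evy--Khintchine exponent and $p(t,x)$ for its transition density. When $\psi$ scales with indices
in $(0,2)$, the size of $p(t,x)$ was found by Bogdan, Grzywny and Ryznar \cite{BGR}. Its asymptotics under regular
variation are due to Cygan, Grzywny and Trojan \cite{CGT}.

Grzywny, Ryznar and Trojan \cite{GRT} treated index zero, assuming that $\psi$ lies in the de Haan class
$\Pi^\infty_\ell$ of a slowly varying function $\ell$, see \eqref{eq:Pi}. Let $\omega=2\pi^{d/2}/\Gamma(d/2)$ be the area
of the unit sphere. Their main result has three parts.\footnote{Theorems 3.4, 3.9 and 5.7 of \cite{GRT}. We use the
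numbering of the arXiv version.} First,
\begin{equation}\label{eq:small}
\lim_{\substack{x\to0\\ t\psi(|x|^{-1})\to0}}\frac{p(t,x)}{t|x|^{-d}\ell(|x|^{-1})}=\frac1\omega .
\end{equation}
Second, if $\ell$ is bounded, then
\begin{equation}\label{eq:large}
\lim_{\substack{t\to0^+\\ t\psi(|x|^{-1})\to\infty}}
\frac{p(t,x)}{t|x|^{-d}\ell(|x|^{-1})e^{-t\psi(|x|^{-1})}}=\frac1\omega .
\end{equation}
Third, again for bounded $\ell$, there are $t_0,r_0>0$ such that\footnote{We write $A\asymp B$ if $A/B$ stays between two
positive constants.}
\begin{equation}\label{eq:two}
p(t,x)\asymp t|x|^{-d}\ell(|x|^{-1})e^{-t\psi(|x|^{-1})},\qquad 0<t<t_0,\quad 0<|x|\le r_0 .
\end{equation}

The proofs of \eqref{eq:small} and \eqref{eq:large} in \cite{GRT} start from the Laplace transform of the law of
$|X_t|^2$. Its asymptotics are differentiated, inverted by a uniform Tauberian theorem proved for the purpose, and
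differentiated again. The estimate \eqref{eq:two} needs in addition a separate upper bound, the asymptotics of the L\'evy
density, and a lower bound that rests on exit times from balls. Cho, Kang and Kim \cite{CKK} later built on these results
to obtain estimates for more general $\ell$, with different constants in the exponent on the two sides. We know of no
other proof of \eqref{eq:small}--\eqref{eq:two}.

Here all three statements are read off from the single limit
\begin{equation}\label{eq:one}
\frac{p(t,x)}{t|x|^{-d}\ell(|x|^{-1})e^{-t\psi(|x|^{-1})}}\longrightarrow\frac1\omega .
\end{equation}
Theorem \ref{thm:main} shows that it holds as $x\to0$ if $t\psi(|x|^{-1})$ stays bounded, or if $\ell$ is bounded and
$t\to0$. This also covers the range between \eqref{eq:small} and \eqref{eq:large}, so \eqref{eq:two} is immediate, with
both constants arbitrarily close to $1/\omega$. The idea is that a test function vanishing at the origin does not see
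constants on the Fourier side. Up to a constant, the rescaled and normalized characteristic function tends to
$-\log|\xi|$. Since the density is monotone, test functions supported in thin annuli already determine its values. No
Laplace transform and no information about the paths is needed.

The ingredients have well-known sources. Dominated convergence on the Fourier side is used in \cite{CGT,GRT} with Gaussian
test functions. The dyadic summation in Lemma \ref{lem:incr} is standard, compare \cite[Theorem 3.8.6]{BGT} and
\cite[Lemma 3.7]{GRT}. Lemma \ref{lem:taub} combines the classical Fourier transform of $\log|\xi|$ with the argument of the
monotone density theorem \cite[Theorem 1.7.2]{BGT}. Passing a scaling limit through the Fourier transform and then using
monotonicity is the method of quasiasymptotics \cite{VDZ}; see \cite{V} for the role of de Haan-type functions there. For
related Abel--Tauber theorems on the Hankel transform of a single function, see \cite{IK}. The contribution of this note is
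to combine these ideas so that $t$ and $x$ vary together, which makes the intermediate results of \cite{GRT} unnecessary.

Section \ref{sec:prel} fixes the notation and bounds the increments of $\psi$. The limit \eqref{eq:one} and its analogue
for $|x|\to\infty$ are proved in Sections \ref{sec:taub} and \ref{sec:heat}. Sections \ref{sec:levy} and \ref{sec:green}
recover the companion results of \cite{GRT} on the L\'evy density and the Green function; they are not needed for
\eqref{eq:small}--\eqref{eq:two}. Section \ref{sec:est} deduces \eqref{eq:two}, and Section \ref{sec:ex} contains an
example.

\section{Preliminaries}\label{sec:prel}
Our standing assumptions are those of \cite{GRT}. We have $\EE e^{i\sprod{\xi}{X_t}}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\int_{\RR^d}\big(1-\cos\sprod{\xi}{y}\big)\nu(y)\dd y .
\]
The L\'evy density $\nu$ and the density $p(t,\cdot)$ of $X_t$ on $\RR^d\setminus\{0\}$ are radial and radially
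non-increasing. The law of $X_t$ may have an atom at the origin. We identify a radial function with its profile, so that
$\psi(\xi)=\psi(|\xi|)$. The function $\psi$ is continuous and $0\le\psi(u)\le C(1+u^2)$. Constants $C$ may change from line
to line. We put
\[
M(s)=\max\{s,s^{-1}\}.
\]
For $f\in C_c^\infty(\RR^d)$, let $\check f$ be the Schwartz function with
$f(y)=\int e^{i\sprod{\xi}{y}}\check f(\xi)\dd\xi$. Then $\int\check f=f(0)$ and, by Fubini's theorem,
\begin{equation}\label{eq:parseval}
\EE f(RX_t)=\int_{\RR^d}\check f(\xi)e^{-t\psi(R\xi)}\dd\xi,\qquad t,R>0 .
\end{equation}

Let $\star$ stand for $\infty$ or $0$. A neighbourhood of $\star$ means an interval $[u_0,\infty)$ or $(0,u_0]$,
respectively. A positive measurable function $\ell$ is \emph{slowly varying at} $\star$ if $\ell(sR)/\ell(R)\to1$ as
$R\to\star$, for every $s>0$. For such $\ell$, we write $\psi\in\Pi^\star_\ell$ if
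\begin{equation}\label{eq:Pi}
D_R(s):=\frac{\psi(sR)-\psi(R)}{\ell(R)}\longrightarrow\log s\qquad\text{as }R\to\star,\text{ for every }s>0 .
\end{equation}
Since $\psi(R)/\ell(R)\ge-D_R(s)$ and $s$ may be arbitrarily small, \eqref{eq:Pi} implies
\begin{equation}\label{eq:ratio}
\lim_{R\to\star}\ell(R)/\psi(R)=0 .
\end{equation}

We quote two textbook facts. Their versions at $0$ follow from those at $\infty$ by the substitution $u\mapsto1/u$.
\begin{itemize}
\item \emph{Potter's bound} \cite[Theorem 1.5.6]{BGT}. If $\ell$ is slowly varying at $\star$, $A>1$ and $\delta>0$, then
$\ell(v)\le A\,M(v/u)^\delta\ell(u)$ for all $u,v$ in some neighbourhood of $\star$.
\item \emph{Uniform convergence} \cite[Theorem 3.1.16]{BGT}. If \eqref{eq:Pi} holds, then it holds uniformly for $s$ in
compact subsets of $(0,\infty)$.
\end{itemize}
Fix a neighbourhood $I$ of $\star$, with endpoint $u_0$, on which Potter's bound holds with $A=2$ and $\delta=1/8$. If
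$\psi\in\Pi^\star_\ell$ then, as $\log2<1$, we can and do take $I$ so small that
\begin{equation}\label{eq:step}
|\psi(v)-\psi(u)|\le\ell(u),\qquad u\in I,\quad u\le v\le2u .
\end{equation}
Only the values of $\ell$ near $\star$ matter, so we set $\ell=\ell(u_0)$ outside $I$. Moving $u$ and $v$ to their nearest
points in $I$ does not increase $M(v/u)$. Hence
\begin{equation}\label{eq:potter}
\ell(v)\le2M(v/u)^{1/8}\ell(u)\qquad\text{for all }u,v>0 .
\end{equation}

\begin{lemma}\label{lem:incr}
Let $\psi\in\Pi^\star_\ell$. There is $C>0$ such that for all $R\in I$ and $s>0$,
\begin{equation}\label{eq:D}
|D_R(s)|\le CM(s)^{1/4}(1+s^2).
\end{equation}
If $\star=\infty$ and $J$ is the closed interval with endpoints $R$ and $sR$, then also
\begin{equation}\label{eq:chain}
|\psi(sR)-\psi(R)|\le C(1+|\log s|)\sup_J\ell .
\end{equation}
\end{lemma}
\begin{proof}
Cut $J$ into at most $1+|\log_2s|$ intervals $[u,v]$ with $v\le2u$. If $u\in I$, use \eqref{eq:step}. If $u\notin I$, then
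$\ell(u)=\ell(u_0)$, so
\[
|\psi(v)-\psi(u)|\le C(1+u^2)\ell(u).
\]
Here $u\le u_0$ when $\star=\infty$, and $u\le u_0\max\{1,s\}$ when $\star=0$. Summing gives \eqref{eq:chain} for
$\star=\infty$, and the same bound with an extra factor $1+s^2$ for $\star=0$. By \eqref{eq:potter},
$\sup_J\ell\le2M(s)^{1/8}\ell(R)$. As $1+|\log s|\le CM(s)^{1/8}$, we get \eqref{eq:D}.
\end{proof}

\section{Asymptotics of the heat kernel and the Green function}

\subsection{Tauberian lemma}\label{sec:taub}
The following lemma turns a logarithmic limit on the Fourier side into a pointwise limit.

\begin{lemma}\label{lem:taub}
Let $m_n:\RR^d\setminus\{0\}\to[0,\infty)$ be radial and radially non-increasing. Suppose that there are functions $H_n$
such that
\begin{equation}\label{eq:hyp}
\int f\,m_n=-\int\check f\,H_n\qquad\text{for all }f\in C_c^\infty(\RR^d\setminus\{0\}),
\end{equation}
and $\int kH_n\to\int k(\xi)\log|\xi|\dd\xi$ for every Schwartz function $k$. Then $m_n(1)\to1/\omega$.
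\end{lemma}
\begin{proof}
Fix $a>1$ and a smooth radial function $0\le g\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge a$. For $c>0$ let
\[
g_c(y)=g(y/c),\qquad f_c=g_{ac}-g_c .
\]
Then $f_c\ge0$, and $f_c$ is supported in $\{c\le|y|\le a^2c\}$. In polar coordinates,
\begin{equation}\label{eq:frullani}
\int f_c(y)|y|^{-d}\dd y=\omega\int_{1/a}^\infty g(s)\frac{\mathrm ds}{s}-\omega\int_1^\infty g(s)\frac{\mathrm ds}{s}
=\omega\log a .
\end{equation}
Since $\check g_c(\xi)=c^d\check g(c\xi)$ and $\int\check g=1$, we have
$\int\check g_c(\xi)\log|\xi|\dd\xi=\int\check g(\xi)\log|\xi|\dd\xi-\log c$. The hypotheses therefore give
\begin{equation}\label{eq:test}
\int f_c\,m_n\longrightarrow-\int\check f_c(\xi)\log|\xi|\dd\xi=\log(ac)-\log c=\log a .
\end{equation}
By monotonicity, $|y|^dm_n(y)\le a^{2d}m_n(1)$ on the support of $f_1$, and $|y|^dm_n(y)\ge a^{-2d}m_n(1)$ on the support
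of $f_{1/a^2}$. So, by \eqref{eq:frullani},
\[
a^{-2d}\int f_1\,m_n\le m_n(1)\,\omega\log a\le a^{2d}\int f_{1/a^2}\,m_n .
\]
By \eqref{eq:test}, the lower and upper limits of $\omega\,m_n(1)$ lie in $[a^{-2d},a^{2d}]$. Let $a\to1$.
\end{proof}

\subsection{Small and large $t\psi(|x|^{-1})$}\label{sec:heat}
We treat both regimes at once.

\begin{theorem}\label{thm:main}
Let $\psi\in\Pi^\star_\ell$, $t_n>0$ and $R_n=|x_n|^{-1}\to\star$. Assume that either
\begin{enumerate}
\item[(a)] the sequence $t_n\psi(R_n)$ is bounded, or
\item[(b)] $\star=\infty$, $\ell$ is bounded and $t_n\to0$.
\end{enumerate}
Then
\[
\lim_{n\to\infty}\frac{p(t_n,x_n)}{t_nR_n^d\,\ell(R_n)\,e^{-t_n\psi(R_n)}}=\frac1\omega=\frac{\Gamma(d/2)}{2\pi^{d/2}} .
\]
\end{theorem}
\begin{proof}
Write $t=t_n$, $R=R_n$ and $\varepsilon=t\ell(R)$. Then $\varepsilon\to0$: this is clear in case (b), and follows from
\eqref{eq:ratio} in case (a). We apply Lemma \ref{lem:taub} to
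\[
m_n(y)=\frac{p(t,y/R)}{\varepsilon R^de^{-t\psi(R)}},\qquad
H_n(\xi)=\frac{1-e^{-\varepsilon D_R(|\xi|)}}{\varepsilon}.
\]
The quotient in the theorem is $m_n(1)$. If $f\in C_c^\infty(\RR^d\setminus\{0\})$, then $\int\check f=f(0)=0$, so
\eqref{eq:parseval} yields
\[
\int f\,m_n=\frac{e^{t\psi(R)}}{\varepsilon}\,\EE f(RX_t)
=\frac1\varepsilon\int\check f(\xi)e^{-\varepsilon D_R(|\xi|)}\dd\xi=-\int\check f\,H_n .
\]
By \eqref{eq:Pi}, $H_n(\xi)\to\log|\xi|$ for $\xi\ne0$.

It remains to dominate $H_n$. In case (a) we have $-\varepsilon D_R(s)\le t\psi(R)\le C$. In case (b), \eqref{eq:chain}
gives $-\varepsilon D_R(s)\le Ct(1+|\log s|)$. In both cases, for large $n$ and all $s>0$,
\begin{equation}\label{eq:exp}
e^{-\varepsilon D_R(s)}\le CM(s)^{1/4}.
\end{equation}
Since $|1-e^{-z}|\le|z|\max\{1,e^{-z}\}$ for real $z$, the bounds \eqref{eq:D} and \eqref{eq:exp} imply
\begin{equation}\label{eq:dom}
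|H_n(\xi)|\le CM(|\xi|)^{1/2}(1+|\xi|^2).
\end{equation}
The right-hand side is integrable against every Schwartz function, because $1/2<d$. Dominated convergence now gives the
second hypothesis of Lemma \ref{lem:taub}.
\end{proof}

\begin{corollary}\label{cor:main}
If $\psi\in\Pi^\infty_\ell$, then \eqref{eq:small} holds. If moreover $\ell$ is bounded, then \eqref{eq:large} holds. If
$\psi\in\Pi^0_\ell$, then \eqref{eq:small} holds with $|x|\to\infty$ in place of $x\to0$.
\end{corollary}
\begin{proof}
If $t\psi(|x|^{-1})\to0$, then case (a) applies and the exponential factor tends to $1$. If $t\to0$ and
$t\psi(|x|^{-1})\to\infty$, then $x\to0$ because $\psi$ is locally bounded, and case (b) applies.
\end{proof}

\subsection{L\'evy density asymptotics}\label{sec:levy}
For completeness we include the characterization from \cite[Theorems 3.5 and 3.6]{GRT}. Its first implication has just been
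proved. For the other two we follow \cite{GRT}, except that we work directly in $\RR^d$ and do not project onto a line.

\begin{theorem}
Let $\ell$ be slowly varying at $\star$. Each of the following conditions implies the other two:
\begin{enumerate}
\item[(i)] $\psi\in\Pi^\star_\ell$;
\item[(ii)] $|x|^dp(t,x)/\big(t\ell(|x|^{-1})\big)\to1/\omega$ as $|x|^{-1}\to\star$ and $t\psi(|x|^{-1})\to0$;
\item[(iii)] $|x|^d\nu(x)/\ell(|x|^{-1})\to1/\omega$ as $|x|^{-1}\to\star$.
\end{enumerate}
\end{theorem}
A limit $c>0$ other than $1/\omega$ in (ii) or (iii) corresponds to replacing $\ell$ by $c\omega\ell$ in (i).
\begin{proof}
Corollary \ref{cor:main} gives (i)$\Rightarrow$(ii).

Assume (ii). As $t\to0$, the measures $t^{-1}p(t,x)\dd x$ converge vaguely to $\nu(x)\dd x$ on $\RR^d\setminus\{0\}$, see
\cite[Corollary 8.9]{Sato}. Hence the limit in (iii) holds outside a null set of radii. Any radius $r$ lies between two
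non-exceptional radii whose ratios to $r$ are as close to $1$ as we wish. Monotonicity of $\nu$ and Potter's bound with $A$
close to $1$ then give (iii).

Assume (iii). If $\star=0$, we first replace $\nu$ by $\min\{\nu,1\}$. The part removed has a finite second moment, so this
changes $\psi(R)$ by $O(R^2)=o(\ell(R))$ and affects neither (i) nor (iii). Now, for either value of $\star$, the function
$|x|^d\nu(x)$ is bounded when $|x|^{-1}$ stays outside a neighbourhood of $\star$. For $\star=\infty$ this holds because
$\nu$ is monotone and integrable at infinity. Thus $\nu(x)\le C|x|^{-d}\ell(|x|^{-1})$ for all $x\ne0$. By (iii) and
\eqref{eq:potter},
\[
\nu_R(y):=\frac{\nu(y/R)}{R^d\ell(R)}\longrightarrow\frac{1}{\omega|y|^d}\quad\text{as }R\to\star,\qquad
\nu_R(y)\le C|y|^{-d}M(|y|)^{1/8}.
\]
It suffices to prove \eqref{eq:Pi} for $s>1$. We split the integral
\[
D_R(s)=\int_{\RR^d}\big(\cos y_1-\cos(sy_1)\big)\nu_R(y)\dd y
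\]
at $|y|=K>1$. By dominated convergence and scaling, the part over $|y|\le K$ tends to
\[
\frac1\omega\int_{K<|y|\le sK}\frac{1-\cos y_1}{|y|^d}\dd y
=\log s-\frac1\omega\int_{1<|y|\le s}\frac{\cos(Ky_1)}{|y|^d}\dd y .
\]
The last integral tends to $0$ as $K\to\infty$, by the Riemann--Lebesgue lemma. In the part over $|y|>K$, write
$y=(y_1,z)$. For fixed $z$, the variable $y_1$ runs over two half-lines, and $\nu_R$ is monotone on each of them. By the
second mean value theorem, this part is at most
\[
8\int_{\RR^{d-1}}\nu_R\big(\max\{K,|z|\}\big)\dd z\le CK^{-7/8}
\]
in absolute value. For $d=1$ the left-hand side means $8\nu_R(K)$. Letting $R\to\star$ and then $K\to\infty$ proves (i).
\end{proof}

\subsection{Green function asymptotics}\label{sec:green}
Suppose that $\mathbf X$ is transient. The potential measure $\int_0^\infty\PP(X_t\in\cdot\,)\dd t$ is then locally finite,
and on $\RR^d\setminus\{0\}$ it has a radially non-increasing density $G$. The next result is
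\cite[Corollary 3.11 and Proposition 3.12]{GRT}; for geometric stable processes see \cite{SSV}.

\begin{theorem}
If $\mathbf X$ is transient and $\psi\in\Pi^\star_\ell$, then
\[
\lim_{|x|^{-1}\to\star}\frac{|x|^d\,\psi(|x|^{-1})^2\,G(x)}{\ell(|x|^{-1})}=\frac1\omega .
\]
\end{theorem}
\begin{proof}
By the Chung--Fuchs criterion \cite[Section 37]{Sato}, a symmetric L\'evy process is transient if and only if $1/\psi$ is
integrable near the origin of $\RR^d$. Away from the origin $1/\psi$ is bounded. Indeed, $\psi(\xi)$ dominates
$\int(1-\cos\sprod{\xi}{y})\min\{\nu(y),1\}\dd y$, which is continuous, positive for $\xi\ne0$, and has a positive limit at
infinity by the Riemann--Lebesgue lemma. We may therefore integrate \eqref{eq:parseval} over $t>0$. With $R=R_n\to\star$,
this gives \eqref{eq:hyp} for
\[
m_n(y)=\frac{\psi(R)^2G(y/R)}{R^d\ell(R)},\qquad
H_n(\xi)=\frac{\psi(R)}{\ell(R)}\Big(1-\frac{\psi(R)}{\psi(R\xi)}\Big)=D_R(|\xi|)\frac{\psi(R)}{\psi(R\xi)} .
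\]
By \eqref{eq:Pi} and \eqref{eq:ratio}, $\psi$ is slowly varying at $\star$, so $H_n(\xi)\to\log|\xi|$ for $\xi\ne0$.
Potter's bound for $\psi$ and \eqref{eq:D} give \eqref{eq:dom} whenever $R$ and $R|\xi|$ lie in a suitable neighbourhood of
$\star$. If $\star=0$, then $\psi(R)/\psi(R\xi)$ is bounded for the remaining $\xi$, so \eqref{eq:dom} holds for them too.
If $\star=\infty$, the remaining $\xi$ form a ball $\{|\xi|<u_1/R\}$, and
\[
\int_{|\xi|<u_1/R}|H_n(\xi)|\dd\xi
\le R^{-d}\,\frac{\psi(R)}{\ell(R)}\int_{|\zeta|<u_1}\Big(1+\frac{\psi(R)}{\psi(\zeta)}\Big)\dd\zeta\longrightarrow0,
\]
since $\psi/\ell$ and $\psi^2/\ell$ vary slowly. In both cases dominated convergence shows that Lemma \ref{lem:taub}
applies.
\end{proof}

\section{Two-sided estimates of the heat kernel}\label{sec:est}
The following statement contains \eqref{eq:two}.

\begin{theorem}\label{thm:two}
Let $\psi\in\Pi^\infty_\ell$ with $\ell$ bounded. For every $\eta\in(0,1)$ there are $t_0,r_0>0$ such that for $0<t<t_0$ and
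$0<|x|\le r_0$,
\begin{equation}\label{eq:sharp}
\frac{1-\eta}{\omega}\le\frac{p(t,x)}{t|x|^{-d}\ell(|x|^{-1})e^{-t\psi(|x|^{-1})}}\le\frac{1+\eta}{\omega}.
\end{equation}
\end{theorem}
\begin{proof}
Otherwise \eqref{eq:sharp} fails along a sequence with $t_n\to0$ and $x_n\to0$. This contradicts case (b) of Theorem
\ref{thm:main}.
\end{proof}

\begin{remark}
There is a version for unbounded $\ell$. It involves $\ell^*(R)=\sup_{u\le R}\ell(u)$, a function that also governs the
estimates in \cite{CKK}. In Theorem \ref{thm:main}, condition (b) can be weakened to
\[
\star=\infty\quad\text{and}\quad t_n\ell^*(R_n)\to0 .
\]
Indeed, $\varepsilon\to0$ still holds, so only \eqref{eq:exp} has to be checked. For $s\le1$ it follows from
\eqref{eq:chain} as before. For $s>1$ write $s=2^j\lambda$ with an integer $j\ge0$ and $1\le\lambda<2$. By \eqref{eq:Pi},
$\psi(2u)\ge\psi(u)$ for large $u$. Together with \eqref{eq:step}, this gives
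$\psi(sR)\ge\psi(\lambda R)\ge\psi(R)-\ell(R)$ for large $R$, that is, $-\varepsilon D_R(s)\le\varepsilon$. Consequently,
for every $\psi\in\Pi^\infty_\ell$, the estimate \eqref{eq:sharp} holds as soon as $|x|$ and $t\ell^*(|x|^{-1})$ are small
enough.
\end{remark}

\section{Example}\label{sec:ex}
Brownian motion subordinated by the gamma process has exponent $\psi(\xi)=\log(1+|\xi|^2)$, which belongs to
$\Pi^\infty_\ell$ with $\ell\equiv2$. The substitution $v=|x|^2/(4u)$ gives
\[
p(t,x)=\int_0^\infty\frac{e^{-|x|^2/(4u)}}{(4\pi u)^{d/2}}\,\frac{u^{t-1}e^{-u}}{\Gamma(t)}\dd u
=\frac{|x|^{2t-d}}{4^t\pi^{d/2}\Gamma(t)}\int_0^\infty v^{d/2-t-1}e^{-v-|x|^2/(4v)}\dd v .
\]
Hence, for fixed $t\in(0,d/2)$,
\[
\lim_{x\to0}\frac{p(t,x)}{t|x|^{-d}\ell(|x|^{-1})e^{-t\psi(|x|^{-1})}}
=\frac{\Gamma(d/2-t)}{2\pi^{d/2}\,4^t\,\Gamma(1+t)} .
\]
As $t\to0$ the right-hand side tends to $1/\omega$, in agreement with Theorem \ref{thm:main}. As $t\to d/2$ it tends to
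infinity. So the restriction to small times cannot be dropped from Theorem \ref{thm:main}(b) or from \eqref{eq:two}.

\begin{thebibliography}{99}
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BGR} K.~Bogdan, T.~Grzywny and M.~Ryznar, \emph{Density and tails of unimodal convolution semigroups},
J. Funct. Anal. \textbf{266} (2014), 3543--3571.

\bibitem{CKK} S.~Cho, J.~Kang and P.~Kim, \emph{Estimates of Dirichlet heat kernels for unimodal L\'evy processes with low
intensity of small jumps}, J. Lond. Math. Soc. (2) \textbf{104} (2021); arXiv:1901.08745.

\bibitem{CGT} W.~Cygan, T.~Grzywny and B.~Trojan, \emph{Asymptotic behavior of densities of unimodal convolution
semigroups}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5623--5644.

\bibitem{GRT} T.~Grzywny, M.~Ryznar and B.~Trojan, \emph{Asymptotic behaviour and estimates of slowly varying convolution
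semigroups}, Int. Math. Res. Not. IMRN (2019); arXiv:1606.04178.

\bibitem{IK} A.~Inoue and H.~Kikuchi, \emph{Abel--Tauber theorems for Hankel and Fourier transforms and a problem of Boas},
Hokkaido University Preprint Series in Mathematics \textbf{436} (1998).

\bibitem{Sato} K.~Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.

\bibitem{SSV} H.~\v{S}iki\'c, R.~Song and Z.~Vondra\v{c}ek, \emph{Potential theory of geometric stable processes},
Probab. Theory Related Fields \textbf{135} (2006), 547--575.

\bibitem{V} J.~Vindas, \emph{Structural theorems for quasiasymptotics of distributions at infinity},
Publ. Inst. Math. (Beograd) (N.S.) \textbf{84(98)} (2008), 159--174.

\bibitem{VDZ} V.~S. Vladimirov, Yu.~N. Drozhzhinov and B.~I. Zavialov, \emph{Tauberian theorems for generalized functions},
Kluwer, 1988.
\end{thebibliography}

\end{document}
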